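\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\rest}{\restriction}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\stem}{stem}
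\DeclareMathOperator{\cf}{cf}

\title[The tree property past a strong limit]{A shorter proof of the tree property on an interval overlapping a strong limit cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, Hayut, Magidor, Neeman, Sinapova and Unger showed that the tree property can hold at every regular cardinal from $\aleph_2$ to $\aleph_{\omega^2+3}$ with $\aleph_{\omega^2}$ strong limit. We give a simpler proof. The model is assembled from copies of one Mitchell-style poset, and one preservation theorem handles all the double successors, on both sides of $\aleph_{\omega^2}$. The hypothesis is no stronger than theirs, and the conclusion extends to all regular cardinals in $[\aleph_2,\aleph_{\omega^2+\omega})$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{tree property} at a regular cardinal $\lambda$ asserts that every \emph{$\lambda$-tree}, meaning every tree of height $\lambda$ whose levels have size less than $\lambda$, has a cofinal branch. It fails at $\aleph_1$, and Foreman and Magidor asked whether it can hold at all larger regular cardinals at once. By a theorem of Specker \cite{Specker}, the tree property at $\kappa^{++}$ implies $2^\kappa>\kappa^+$. So a positive answer needs the Singular Cardinals Hypothesis to fail at every singular strong limit.

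From suitable large cardinals, the tree property has been forced at the following cardinals, among others.
\begin{itemize}
\item (Mitchell \cite[1972]{Mitchell}, Abraham \cite[1983]{Abraham}, Cummings and Foreman \cite[1998]{CF}) At $\aleph_2$, then at $\aleph_2$ and $\aleph_3$, then at every $\aleph_{n+2}$.
\item (Magidor and Shelah \cite[1996]{MS}, Neeman \cite[2014]{NeemanUpto}) At $\aleph_{\omega+1}$, then at $\aleph_{\omega+1}$ together with every $\aleph_{n+2}$.
\item (Neeman \cite[2009]{NeemanSCH}, Sinapova \cite[2012]{Sinapova}) At $\kappa^+$, where $\kappa$ is a singular strong limit with $2^\kappa>\kappa^+$, and then with $\kappa=\aleph_{\omega^2}$.
\item (Sinapova and Unger \cite[2018]{SU}, see also \cite{Two}) At both $\aleph_{\omega^2+1}$ and $\aleph_{\omega^2+2}$, with $\aleph_{\omega^2}$ strong limit.
\item (Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite[2025]{Long}) At all regular cardinals in $[\aleph_2,\aleph_{\omega^2+3}]$, with $\aleph_{\omega^2}$ strong limit.
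\end{itemize}
The last result is described as the current record in \cite{Adkisson}. We reprove it in the following stronger form.

\begin{theorem}\label{main}
Let $\theta$ be supercompact and let $j_0:V\to M$ be an elementary embedding with critical point $\kappa>\theta$. Suppose that $M$ has $\theta^+$ supercompact cardinals above $\kappa$, that $\delta$ is the supremum of the first $\theta^+$ of them, and that $j_0$ witnesses that $\kappa$ is $\delta^+$-supercompact. Then in some generic extension $\aleph_{\omega^2}$ is strong limit and every regular $\lambda$ with $\aleph_2\le\lambda<\aleph_{\omega^2+\omega}$ has the tree property.
\end{theorem}

The hypothesis follows from hypotheses (1)--(3) of \cite[Section 5.1]{Long}. We use no result of that paper, but we keep its plan. One prepares some cardinals above $\kappa$ together with their reflections, and closes the gaps between the reflections by posets interleaved in a diagonal Prikry forcing in the style of Gitik and Sharon \cite{GS}. One choice of $\aleph_1$ serves all the successors of singulars. The steps, and what changes in them, are as follows.

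\begin{itemize}
\item (Section \ref{sec:block}) We define a poset, called a \emph{block}, which turns $\omega$ supercompact cardinals into successive cardinals. It consists only of Cohen forcing and Levy collapses. The collapses are large enough to absorb what an indestructibility coordinate would otherwise have to guess.

\item (Section \ref{sec:ind}) We show that the tree property at the double successors of a block survives any forcing with few ``stems''. This covers small forcing and Prikry forcing alike, and replaces both the case analysis below $\aleph_{\omega^2}$ and the separate arguments at $\aleph_{\omega^2+2}$ and $\aleph_{\omega^2+3}$. We also choose $\aleph_1$ so as to handle successors of singulars.

\item (Sections \ref{sec:prep} and \ref{sec:inter}) We attach three blocks to each Prikry point, one more than in \cite{Long}. No block is divided between the preparation and the Prikry forcing. The first block adds subsets of the ground model $\omega_1$ in place of reals, so it needs no special preparation.

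\item (Section \ref{sec:prikry}) We define the Prikry forcing. The extra block makes the interleaved posets so distributive that a single condition determines the filters we need. No guiding generic, iterated ultrapower or strong Prikry lemma is required.

\item (Sections \ref{sec:below} and \ref{sec:above}) We check the tree property below and above $\aleph_{\omega^2}$.
\end{itemize}

Several other ideas are borrowed. Blocks descend from the posets of \cite{Mitchell,Abraham,CF,NeemanUpto} and from Krueger's iterations \cite{Krueger}, and the lifting in Lemma \ref{embedding} follows \cite{CF,NeemanUpto}. The choice of $\aleph_1$ is due to Neeman \cite{NeemanUpto}, and making one choice serve many singular cardinals by counting is due to Golshani and Hayut \cite{GH}. Identifying a branch by one high node among few candidates comes from \cite{NeemanSCH,Two}. Reading filters off one condition on the $j$-side is an old device, in the spirit of Foreman and Woodin \cite{FW}. Further sources are given where they are used.

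We follow the conventions of \cite{Long}. Stronger conditions are smaller. A poset is \emph{$\chi$-closed} (\emph{$<\chi$-closed}) when decreasing sequences of length at most (less than) $\chi$ have lower bounds. The generic object for $\A$ is called $A$, and so on, except that the generic for $\P$ is called $G$. The poset $\Add(\sigma,I)$ adds one Cohen subset of $\sigma$ for each element of $I$. ``Indestructible'' means that the supercompactness of $\lambda$ survives all $<\lambda$-directed closed forcing. Assertions that no sequences are added refer to sequences of ordinals.

\section{Preliminaries}

\subsection{Standard facts}

We use the basic theory of lifting embeddings and the Levy--Solovay theorem, for which see \cite{Handbook}, and the following facts.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item (Easton) If $\Y$ is $\chi$-cc and $\Z$ is $<\chi$-closed, then $\Y$ is $\chi$-cc in $V[Z]$, and every $<\chi$-sequence in $V[Y\times Z]$ lies in $V[Y]$.
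\item If $\chi$ is inaccessible and $\sigma<\chi$, then a $<\sigma$-support product of posets of size less than $\chi$ is $\chi$-cc. If $\chi$ is weakly compact, then a finite product of $\chi$-cc posets is $\chi$-cc.
\item\label{approx} (Unger \cite[Lemma 2.4]{UngerSucc}) If $\mu$ is regular and $\A\times\A$ is $\mu$-cc, then $\A$ has the $\mu$-approximation property. In particular, if $\cf(\lambda)\ge\mu$, then $\A$ adds no new $b\subseteq\lambda\times w$ such that $b\cap(\alpha\times w)\in V$ for all $\alpha<\lambda$.
\item\label{absorb} (\cite[Section 14]{Handbook}) If $\mu\le\eta$, $\mu$ is regular, and $\T$ is separative and $<\mu$-closed with $|\T|\le\eta$, then $\T\times\Coll(\mu,\eta)$ is equivalent to $\Coll(\mu,\eta)$.
\item (Laver \cite{Laver}) If $\lambda$ is supercompact and $\gamma<\lambda$, then some $<\gamma$-directed closed poset of size $\lambda$ makes $\lambda$ indestructible.
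\item (Solovay \cite{Solovay}) A singular strong limit $\nu$ above a supercompact has $2^\nu=\nu^+$.
\item\label{menas} (Menas \cite{Menas}) Let $\lambda$ be supercompact. For $\alpha<\lambda$ let $f(\alpha)$ be the least $\eta\in[\alpha,\lambda)$ such that $\alpha$ is not $\eta$-supercompact, or $\alpha$ if there is none. For each $\Theta\ge\lambda$ there is a $\Theta$-supercompactness embedding $j$ with critical point $\lambda$ and $j(f)(\lambda)\ge\Theta$. (Use a normal measure on $P_\lambda(2^{\Theta^{<\lambda}})$ for which $j(\lambda)$ is least.)
\end{enumerate}
\end{fact}

\subsection{Term forcing and splitting}

The \emph{term forcing} for an iteration $\E*\dot\Q$ consists of the names for elements of $\dot\Q$, with $\dot q'\le\dot q$ when this is forced by every condition. It inherits closure and directed closure from $\dot\Q$. Its product with $\E$ projects to $\E*\dot\Q$, with quotient $\{\dot q:\dot q[E]\in Q\}$. We always force with such quotients over the whole model at hand, which preserves mutual genericity with any other factors.

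\begin{lemma}\label{termquotient}
If $\E$ and $\dot\Q$ are $\omega$-closed, then so is the quotient.
\end{lemma}

\begin{proof}
A decreasing sequence $\langle\dot q_n\rangle$ in the quotient lies in $V$. In $V[E]$, by closure, densely many conditions are either below every $\dot q_n[E]$ or incompatible with one of them. So $Q$ contains a lower bound. By mixing, it has a name which is forced to be below every $\dot q_n$.
\end{proof}

The next definition organises our uses of Easton's lemma.

\begin{definition}
Let $\chi$ be regular and uncountable. A generic extension $W$ of $V$ \emph{splits at $\chi$}, with \emph{low part} $\Y$, if $\Y\in V$ is $\chi$-cc and there is a $<\chi$-closed $\Z\in V$ such that $V[Y]\subseteq W\subseteq V[Y\times Z]$, for some generic $Y\times Z$ in a forcing extension of $W$.
\end{definition}

\begin{lemma}\label{split}
Suppose that $W$ splits at $\chi$ with low part $\Y$.
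\begin{enumerate}
\item All $<\chi$-sequences of $W$ lie in $V[Y]$. So $\chi$ is regular in $W$, and sets of ordinals of size less than $\chi$ in $W$ are covered by such sets in $V$.
\item If $\A\times\Y$ is $\chi$-cc in $V$, then $\A$ is $\chi$-cc in $W$, and $W[A]$ splits at $\chi$ with low part $\A\times\Y$.
\item If $\Q$ is $<\chi$-closed in some model between $V$ and $W$, then $W[Q]$ splits at $\chi$ with low part $\Y$. So $\Q$ adds no $<\chi$-sequences to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts follow from Easton's lemma. For the third, multiply $\Z$ by the term forcing for $\Q$ over $V$.
\end{proof}

Let $\cf(\nu)=\omega$. If $W$ splits at cofinally many $\chi<\nu$, then by covering $\nu^+$ is regular in $W$. Note also that a forcing which adds no $<\nu$-sequences adds no $\nu$-sequences.

\subsection{Trees, stems and systems}

A \emph{node} is a pair $(\alpha,\xi)$ of ordinals, and $\alpha$ is its \emph{level}. A \emph{tree order} on a set of nodes is a strict partial order that raises levels, and in which the predecessors of each node form a chain. A \emph{branch} is a downward closed chain. Two branches with a common node agree below its level. A \emph{tree on $\lambda\times w$} is a tree of height $\lambda$ whose $\alpha$th level is a subset of $\{\alpha\}\times w$ containing $(\alpha,0)$. Every $w^+$-tree is isomorphic to one of these.

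\begin{definition}
Let $\chi$ be an infinite cardinal. A poset $\P$ \emph{has $\chi$ stems} if there is a map $\stem$ from $\P$ to a set of size at most $\chi$, such that countably many conditions with the same stem always have a lower bound with that stem.
\end{definition}

A poset of size at most $\chi$ has $\chi$ stems, by the identity map. Having $\chi$ stems passes to cones, and to extensions with no new $\omega$-sequences. It implies the $\chi^+$-cc in every outer model. If $|\X|\le\chi$ and $\dot\P$ is forced to have $\chi$ stems, then a dense subset of $\X*\dot\P$ has $\chi$ stems: let $(x,\dot p)$ have stem $(x,s)$ when $x\Vdash\stem(\dot p)=s$.

Given a $\P$-name $\dot\tree$ for a tree on $\lambda\times w$ and a stem $s$, write $u<_sv$ if some condition with stem $s$ forces that $u$ is below $v$ in $\dot\tree$. This is a tree order, because two conditions with stem $s$ have a common extension with stem $s$.

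All our branches in Prikry extensions come from the following observation.

\begin{lemma}\label{criterion}
Let $\P$ and $\dot\tree$ be as above. Work in a generic extension in which $\cf(\lambda)$ exceeds the number of stems, and let $K_s$ be a $<_s$-chain for each stem $s$. Suppose that for cofinally many $\alpha<\lambda$ there are a node $u_\alpha$ of level $\alpha$ and a condition $p_\alpha$ such that
\[
u_\alpha\in K_{\stem(q)}\quad\text{for all }q\le p_\alpha .
\]
Then some condition forces over this extension that $\dot\tree$ has a cofinal branch.
\end{lemma}

\begin{proof}
By the chain condition, some condition forces that cofinally many $p_\alpha$ lie in $G$. Suppose that $\alpha<\beta$ and some $q\le p_\alpha,p_\beta$ forces that $u_\alpha$ is not below $u_\beta$. Let $s=\stem(q)$. Both nodes lie in $K_s$, so a condition with stem $s$ forces the opposite. That condition is compatible with $q$, which is absurd. So $\{u_\alpha:p_\alpha\in G\}$ is a chain in $\tree$.
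\end{proof}

At successors of singulars we need a form of the narrow system property of \cite{MS}. The argument by mutual genericity is Neeman's \cite[Section 3]{NeemanUpto}, and part (2) of Lemma \ref{narrow} corresponds to a step in \cite[Section 10.1]{Long}.

\begin{definition}
Let $\nu$ be singular. We call $\nu^+$ \emph{ample} if for unboundedly many regular $\chi<\nu$ there is a generic extension $V^*$ such that:
\begin{itemize}
\item $\chi$ is regular in $V^*$, and each set of ordinals of size $\chi$ in $V^*$ is covered by a set of size less than $\nu$ in $V$;
\item $V^*$ contains a sequence of pairwise mutually generic extensions $V_i$ of $V$, for $i<\chi$, and in $V_i$ there is an elementary embedding $j_i$ with domain $V$ which has critical point above $\chi$ and is discontinuous at $\nu^+$.
\end{itemize}
\end{definition}

\begin{lemma}\label{narrow}
Let $\mu=\nu^+$ be ample, let $I\subseteq\mu$ be unbounded, and let $\langle<_s:s\in S\rangle$ be tree orders on $I\times w$, where $|S|,w<\nu$.
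\begin{enumerate}
\item Suppose that for all $\alpha<\beta$ in $I$, some $<_s$ relates a node of level $\alpha$ to a node of level $\beta$. Then some $<_s$ has a cofinal branch.
\item Suppose that $w=1$, so that nodes are identified with their levels. Let $\mathcal G$ be a filter on $S$ with $\{s:\alpha<_s\beta\}\in\mathcal G$ for all $\alpha<\beta$ in $I$. Then there are $<_s$-chains $K_s$ with $\{s:\alpha\in K_s\}\in\mathcal G$ for all large $\alpha\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V^*$ for some $\chi>|S|,w$, and assume that $S$ is an ordinal below $\chi$. Pick $\gamma_i\in j_i(I)$ above $j_i[\mu]$. In $V_i$ define branches
\[
b^i_{s,\zeta}=\{(\alpha,\xi):(j_i(\alpha),\xi)\text{ is below }(\gamma_i,\zeta)\text{ in }j_i(<_s)\}.
\]
By covering, those which lie in $V$ belong to a set $\mathcal J\in V$ of size less than $\nu$, which we may take to consist of sets of nodes. Since $\cf(\mu)>\chi$ in $V^*$, there is $\eta<\mu$ such that each bounded $b^i_{s,\zeta}$ lies below level $\eta$, any two distinct sets $b^i_{s,\zeta}$ differ below level $\eta$, and so do any two distinct members of $\mathcal J$. Consequently:
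\begin{itemize}
\item[$(*)$] If $i\ne k$ and $b^i_{s,\zeta}$, $b^k_{s,\zeta'}$ share a node of level at least $\eta$, then they are equal and cofinal. By mutual genericity they lie in $V$, and so in $\mathcal J$.
\end{itemize}
Fix $\alpha_0\in I\setminus\eta$.

(1) For each $i$ there are $s,\xi,\zeta$ with $(\alpha_0,\xi)\in b^i_{s,\zeta}$. Two values of $i$ give the same $s$ and $\xi$, and $(*)$ applies.

(2) In $V$, let $K_s$ be the unique $<_s$-branch in $\mathcal J$ containing $\alpha_0$, or $\emptyset$ if there is none. Let $\alpha\in I\setminus\eta$, and suppose that $X=\{s:\alpha\notin K_s\}$ meets every set in $\mathcal G$. Then $X=j_i(X)$ meets every set in $j_i(\mathcal G)$, so there is $s\in X$ with $\alpha_0,\alpha\in b^i_{s,0}$. Two values of $i$ give the same $s$. By $(*)$ we get $\alpha\in b^i_{s,0}=K_s$, a contradiction.
\end{proof}

\subsection{Two branch lemmas}

The first is a variant of Unger's extension \cite{UngerInd} of Silver's lemma.

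\begin{lemma}\label{silver}
Let $\sigma<\mu\le\lambda$, with $\mu$ and $\lambda$ regular and $2^\sigma\ge\lambda$. Suppose that $\Q$ is $\sigma$-closed, and that $\Q\times\Q$ adds no $<\mu$-sequences and forces that $\E$ is $\mu$-cc. Then forcing with $\Q$ over $V[E]$ adds no new cofinal branch to a $\lambda$-tree.
\end{lemma}

\begin{proof}
Passing to cones, suppose that $\dot b$ is forced to be a cofinal branch not in $V[E]$. Say that $q_0,q_1$ \emph{diverge below $\alpha$} if for densely many $e$, the conditions $(e,q_0)$ and $(e,q_1)$ force different nodes into $\dot b$ on some level below $\alpha$.

Every $q$ has two extensions which diverge below some $\alpha<\lambda$. To see this, force with $\Q\times\Q$ below $(q,q)$. As $\dot b$ is new, for densely many $e$ there is a pair in the generic filter which, together with $e$, forces different nodes on some level. Choose a maximal antichain of such $e$, with a pair for each. This choice has size less than $\mu$, so it lies in $V$. One pair below $(q,q)$ forces all the chosen pairs into the filter, and it is as required.

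Let $\epsilon\le\sigma$ be least with $2^\epsilon\ge\lambda$, so that $2^{<\epsilon}<\lambda$. Build $q_z$ for $z\in{}^{\le\epsilon}2$, decreasing along branches, such that $q_{z^\frown0}$ and $q_{z^\frown1}$ always diverge. One $\alpha<\lambda$ bounds all the levels involved. In $V[E]$, extend each $q_z$ with $z\in({}^\epsilon2)^V$ to decide the node of $\dot b$ on level $\alpha$. These nodes are distinct, so level $\alpha$ has size at least $\lambda$.
\end{proof}

The second combines \cite[Theorem 2.1]{MS} with a lemma of Sinapova and Unger \cite{SU}, in the form given in \cite[Section 2.5]{Long}.

\begin{lemma}\label{pullback}
Let $\nu$ be singular of cofinality $\omega$, let $\mu=\nu^+$, and let $\P$ have $\chi\le\nu$ stems. Suppose that $\R$ is $\omega$-closed, adds no $\chi$-sequences and keeps $\mu$ regular. Then forcing with $\R$ over $V[G]$ adds no new cofinal branch to a tree on $\mu\times\nu$.
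\end{lemma}

\begin{proof}
Passing to cones, let $\dot b$ be forced to be a cofinal branch of $\dot\tree$. Say that $(p,r)$ \emph{$s$-places} $u$ if $p$ has stem $s$ and $(p,r)\Vdash u\in\dot b$. In $V[R]$, let $b_s$ be the set of nodes $s$-placed by some $(p,r)$ with $r\in R$. An \emph{$s$-splitting below $r$} consists of $p$, conditions $r_0,r_1\le r$, and distinct nodes $u_0,u_1$ on one level, such that $(p,r_i)$ $s$-places $u_i$ for $i=0,1$.

\begin{claim}
If $r$ forces that $b_s$ is cofinal, then some extension of $r$ has no $s$-splitting below it.
\end{claim}

\begin{proof}
Suppose not. We first show that for each $r'\le r$ there are $(p_i,r_i,v_i)$, for $i<\nu$, such that $r_i\le r'$, $(p_i,r_i)$ $s$-places $v_i$, and for $i\ne k$ every common extension of $p_i$ and $p_k$ forces $v_i$ and $v_k$ to be incomparable.

For a node $w$ and levels $\alpha<\beta$ below it, call $(\alpha,\beta)$ \emph{active for $w$} if some $(p,r'')$ with $r''\le r'$ $s$-places a node $v$ of level $\beta$, where $p$ forces that $v$ is not below $w$ but its predecessor on level $\alpha$ is. This notion is defined in $V$.

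Let $R$ be generic with $r'\in R$, and let $u\in b_s$ have level $\alpha$. By genericity there is an $s$-splitting below $r'$ with $r_0\in R$, in which both $(p,r_i)$ also $s$-place $u$. Then $p$ forces that $u$ is below $u_0$ and $u_1$. Let $\beta$ be their level. If $w\in b_s$ lies above level $\beta$, then an extension of $p$ with stem $s$ forces that $u_0$ is below $w$. So $u_1$ witnesses that $(\alpha,\beta)$ is active for $w$.

As $\mu$ is regular in $V[R]$, some $w$ therefore has an increasing $\nu$-sequence of disjoint active intervals. Choosing at each step an interval with least possible right endpoint, we find such a sequence in $V$. Its witnesses are as required.

Now iterate this construction, starting from $r$, to get $(p_z,r_z,v_z)$ for nonempty $z\in{}^{<\omega}\nu$, with $r_z$ decreasing along branches. Let $\gamma<\mu$ be above the levels of all the $v_z$. For $y\in{}^\omega\nu$ choose a lower bound $(p_y,r_y)$ of the conditions $(p_{y\rest n},r_{y\rest n})$ which decides the node $w_y$ of $\dot b$ on level $\gamma$. Then $p_y$ forces that each $v_{y\rest n}$ is below $w_y$. Since $\nu^\omega>\nu$, there are $y\ne y'$ with $w_y=w_{y'}$ and $\stem(p_y)=\stem(p_{y'})$. A common extension of $p_y$ and $p_{y'}$ puts two incomparable nodes below $w_y$, a contradiction.
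\end{proof}

In $V[R]$, let $\eta<\mu$ be above the levels of all the bounded $b_s$. For each $s$ there is $r_s\in R$ below which there is no $s$-splitting on a level $\ge\eta$. If $b_s$ is cofinal this is the claim, and otherwise we take $r_s$ forcing that $b_s$ lies below level $\eta$. The sequence $\langle r_s\rangle$ lies in $V$, so one $r^*\in R$ forces every $r_s$ into $R$. Below $r^*$ there is no splitting at all on a level $\ge\eta$. On such a level, the node of $b$ is thus the only node forced into $\dot b$ by some $(p,r)$ with $p\in G$ and $r\le r^*$. Hence $b\in V[G]$.
\end{proof}

\section{$\A$, $\B$ and $\T$}\label{sec:block}

Let $\langle\mu_n:n<\omega\rangle$ be an increasing sequence of uncountable regular cardinals, with $\mu_n$ indestructibly supercompact for $n\ge2$. Put $\nu=\sup_n\mu_n$ and $I_n=[\mu_{n+1},\mu_{n+2})$. Let $\A$ be the full support product of the posets $\A_n=\Add(\mu_n,I_n)$. We allow $\A_0$ to be computed in an inner model $\bar V$, but we always require it to be $\omega$-closed and $\mu_1$-cc in $V$. On $I_n$, let $f$ be the function of Fact \ref{facts}(\ref{menas}) for $\mu_{n+2}$.

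\begin{definition}
We define $\B_\gamma$ by recursion on $\gamma\in[\mu_1,\nu]$. A condition is a pair $(a,c)$, where $a\in\A\rest\gamma$ and $c$ is a function on $[\mu_1,\gamma)$ such that:
\begin{itemize}
\item for $\alpha\in I_n$, $c(\alpha)$ is a $\B_\alpha$-name for a condition in $\Coll(\mu_{n+1},f(\alpha))$;
\item $c(\alpha)$ is the name for $\emptyset$ at all but fewer than $\mu_{n+1}$ points of $I_n$.
\end{itemize}
We let $(a',c')\le(a,c)$ if $a'\le a$ and $(a',c')\rest\alpha\Vdash c'(\alpha)\supseteq c(\alpha)$ for all $\alpha$. The \emph{block} with parameters $\langle\mu_n\rangle$ is $\B=\B_\nu$.
\end{definition}

We use names of least rank and identify equivalent conditions. Then $|\B_\alpha|<\mu_{n+2}$ for $\alpha\in I_n$, $\B_{\mu_{n+2}}\subseteq V_{\mu_{n+2}}$, and $|\B|=\nu^\omega=\nu^+$. Write $g_\alpha$ for the collapsing map added at $\alpha$.

In $V[B_\gamma]$, let $\T^\gamma$ be the set of restrictions $c\rest[\gamma,\nu)$, where $c'\le c$ if some $p\in B_\gamma$ forces in $\B_\alpha$ that $c'(\alpha)\supseteq c(\alpha)$, for all $\alpha\ge\gamma$. By genericity it makes no difference if $p$ depends on $\alpha$. The poset $\T=\T^{\mu_1}$ lies in $V$ and is the product of its restrictions $\T_n$ to the intervals $I_n$. Each $\T_n$ is a $<\mu_{n+1}$-support product of $<\mu_{n+1}$-directed closed term forcings of size less than $\mu_{n+2}$.

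\begin{lemma}\label{block}\leavevmode
\begin{enumerate}
\item $\B$ and $\T^\gamma$ are separative, and $(a,c)\in B$ if and only if $a\in A$ and $c(\alpha)[B_\alpha]\subseteq g_\alpha$ for all $\alpha$. The poset $\B$ is $\omega$-closed, and is $<\mu_0$-directed closed if $\bar V=V$.
\item The identity map projects $\B_\gamma\times\A\rest[\gamma,\nu)\times\T\rest[\gamma,\nu)$ to $\B$. Over $V[B_\gamma]$ it projects $\A\rest[\gamma,\nu)\times\T^\gamma$ to $\B/B_\gamma$, with quotient
\[
\T^\gamma/B=\{c\in\T^\gamma:(\emptyset,c)\in B\}.
\]
\item $V[B]$ splits at $\mu_{n+1}$ with low part $\B_{\mu_{n+1}}\times\A_n$. In $V[B]$ we have $\mu_{n+2}=\mu_{n+1}^+\le2^{\mu_n}$.
\item Let $\gamma\ge\mu_{n+1}$. Every decreasing sequence in $\T^\gamma$ which has length less than $\mu_{n+1}$ and lies in $V[B_\gamma]$ has a lower bound. If all its terms are in $\T^\gamma/B$, then so is the bound. In particular $\T/B$ is $\omega$-closed in $V[B]$.
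\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $(a',c')\not\le(a,c)$. Either $a'$ extends to a condition incompatible with $a$, or some extension of $(a',c')\rest\alpha$ forces $c'(\alpha)\not\supseteq c(\alpha)$. In the second case we extend $c'(\alpha)$ to conflict with $c(\alpha)$. This gives separativity and the description of $B$, and the argument for $\T^\gamma$ is the same. Lower bounds are formed coordinatewise, taking unions of collapse conditions.

(2) Given $(a',c')\le(a,c)$, let $c''(\alpha)$ name $c'(\alpha)$ if this extends $c(\alpha)$, and $c(\alpha)$ otherwise. Then $c''\le c$ as terms. By induction on $\alpha$, the conditions $(a',c'')\rest\alpha$ and $(a',c')\rest\alpha$ are equivalent.

(3) Apply (2) with $\gamma=\mu_{n+1}$. The poset $\A_{>n}\times\T_{\ge n}$ is $<\mu_{n+1}$-closed. The low part is a projection of $\A_{\le n}\times\T_{<n}$, which is $\mu_{n+1}$-cc by hypothesis if $n=0$ and by Fact \ref{facts}(2) otherwise. The maps $g_\alpha$ and the generic $A_n$ give the cardinal arithmetic.

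(4) By (3), the terms $c_\xi$ of the sequence belong to a set in $V$ of size less than $\mu_{n+1}$. The union $d$ of the supports of the members of this set is a legitimate support. Using a $\B_\gamma$-name for the sequence, let $c(\alpha)$ for $\alpha\in d$ name $\bigcup_\xi c_\xi(\alpha)$ if this is a condition, and $\emptyset$ otherwise. Then $c$ is a lower bound. The assertion about $\T^\gamma/B$ follows from (1).
\end{proof}

\section{Indestructibility results}\label{sec:ind}

\subsection{Generic embeddings}

Let $\B$ be a block, let $\C$ be a Cohen poset adding any number of subsets of $\mu_3$, and let $\D$ be $<\nu$-directed closed. In applications $\C$ and $\D$ come from the next block. Put $U=V[B\times C\times D]$. Fix $n$, and let $\mu=\mu_{n+1}$ and $\lambda=\mu_{n+2}$. We use two submodels of $U$:
\begin{itemize}
\item $V'$ is $V[A_{\ge n+2}\times C\times D]$ if $n\le1$, and $V[A_{\ge n+2}\times D]$ otherwise. It is a $<\lambda$-directed closed extension of $V$.
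\item $U_0$ is $U$ if $n\le2$, and $V[B\times D]$ otherwise. It splits at $\mu$ with low part $\B_\mu\times\A_n$, so its $<\mu$-sequences lie in $V[B_\lambda]$.
\end{itemize}

\begin{lemma}\label{embedding}
There are $\A^\lo,\A^\hi\in V'$ and $\Q\in U_0$ with the following properties.
\begin{enumerate}
\item Forcing over $U$ with $\A^\lo\times\A^\hi\times\Q$ adds an elementary embedding with domain $U$ and critical point $\lambda$, discontinuous at $\nu^+$.
\item $\Q$ is $<\mu$-closed in $U_0$.
\item $\A^\hi$ is a Cohen poset of $V$ adding subsets of $\mu$. If $n>0$ or $\bar V=V$, then $\A^\lo$ is a finite product of Cohen posets of $V$ adding subsets of cardinals $\mu_k$ with $k\le n$.
\item If $n=0$, then $\A_0\times\A^\lo\times\A^\lo$ is $\mu_1$-cc in $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cardinal $\lambda$ is supercompact in $V'$, and the definition of $f\rest I_n$ gives the same function there. Choose in $V'$ a $\nu^+$-supercompactness embedding $j:V'\to M'$ with critical point $\lambda$ and $\eta=j(f)(\lambda)\ge\nu^+$. Let $N=j(V)$. As $M'$ is a $<j(\lambda)$-closed extension of $N$, the model $N$ is closed under $\nu^+$-sequences in $V'$, and likewise $N[B_\lambda]$ in $V'[B_\lambda]$. In particular $\B$ and $j\rest\B$ lie in $N$, and $j(\B)_\lambda=\B_\lambda$.

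\emph{The Cohen coordinates.} The posets $\A_k$ for $k<n$ are fixed by $j$, and the generics in $V'$ already have images in $M'$. For each of $\A_n$, $\A_{n+1}$ and (if $n\ge2$) $\C$, the map $j$ identifies the poset with the part of its image whose coordinates are in the range of $j$. Let $\A^\hi$ consist of the remaining coordinates that add subsets of $\mu$, and let $\A^\lo$ consist of the other remaining coordinates. This gives (3). Since $\A_0^2\cong\A_0$, the poset $j(\A_0)^2$ is $\mu_1$-cc in $M'$ and hence in $V'$. This gives (4).

\emph{The collapses.} In $N[B_\lambda]$, the analogue of $\T^\lambda$ for $j(\B)$ factors as $\Coll(\mu,\eta)\times\T'$, where the first factor is coordinate $\lambda$ and $\T'$ consists of the later coordinates. By Fact \ref{facts}(\ref{absorb}), fix in $N[B_\lambda]$ an equivalence between $\T^\lambda\times\Coll(\mu,\eta)$ and $\Coll(\mu,\eta)$, where $\T^\lambda$ is defined from $\B$. Thus the collapse added by $j(\B)$ at $\lambda$ determines a $\T^\lambda$-generic filter $T$.

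Define $c^*\in\T'$ as follows. For $\beta\ge j(\lambda)$, let $c^*(\beta)$ name $\bigcup_{c\in T}j(c)(\beta)$ if this is a condition, and $\emptyset$ otherwise. Only $\nu^+<j(\lambda)$ functions $j(c)$ are involved, so the support is legitimate. Let
\[
\Q=\T^\lambda/B\ \times\ \Coll(\mu,\eta)^{N[B_\lambda]}\ \times\ \{c\in\T':c\le c^*\}.
\]
The $<\mu$-sequences of $U_0$ lie in $V[B_\lambda]$. So (2) follows from Lemma \ref{block}(4), applied to $\B$ and to $j(\B)$.

\emph{The lifting.} The first factor of $\Q$ adds a $\T^\lambda$-generic $T$ which induces $B$. Together with the second factor it gives a generic for coordinate $\lambda$ of $j(\B)$, from which $T$ is recovered. The third factor and the Cohen generics supply the other coordinates. Over $V'[B_\lambda]$ these pieces are mutually generic. So by Lemma \ref{block}(2) they give an $N$-generic $B^*\times C^*\times j(D)$ for $j(\B\times\C\times\D)$, with $B^*_\lambda=B_\lambda$, which contains the images of the Cohen generics.

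It remains to see that $j(a,c)\in B^*$ for $(a,c)\in B$. We may assume that $c\rest[\lambda,\nu)\in T$, and we use Lemma \ref{block}(1). Below $\lambda$ the function $j(c)$ agrees with $c$, and on $[\lambda,j(\lambda))$ it is trivial. Let $\beta\ge j(\lambda)$. The filter $T$ is directed, with witnesses in $B_\lambda$ that are fixed by $j$. So the values $j(c')(\beta)[B^*_\beta]$ for $c'\in T$ form a directed set of size less than $j(\lambda)$. Their union is therefore a condition, namely $c^*(\beta)[B^*_\beta]$, and it is contained in the collapse added at $\beta$. Hence $j\rest V$ lifts to $U$.
\end{proof}

\begin{corollary}\label{blockample}
$\nu^+$ is ample in $U$.
\end{corollary}

\begin{proof}
Let $n\ge2$ and $\chi=\mu_n$. Add $\chi$ copies of the generic from Lemma \ref{embedding}, as follows. Use the full support power $\Q^\chi$ computed in $U_0$, and replace each Cohen factor by the Cohen poset with $\chi$ copies of each coordinate. By Lemma \ref{split} the resulting model splits over $V$ at $\mu_n$ and at $\mu_{n+1}$. So $\chi$ remains regular and we have the required covering.
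\end{proof}

\subsection{Double successors}

\begin{theorem}\label{double}
Let $\B$ and $\C$ be as above. Let $\B^-$ be either trivial, or a block whose parameters $\mu^-_l$ have supremum $\nu^-$. In the second case assume that $\mu_0<\nu^-$, $\mu_1=(\nu^-)^+$, and $\bar V=V$ for $\B$. Suppose that $\P\in V[B^-\times B\times C]$ has fewer than $\mu_{n+1}$ stems. Then after forcing with $\P$, the cardinals $\mu_{n+1}$ and $\mu_{n+2}$ are successive, and $\mu_{n+2}$ has the tree property.
\end{theorem}

\begin{proof}
Let $\mu=\mu_{n+1}$ and $\lambda=\mu_{n+2}$. We first dispose of most of $\B^-$. If $n>0$, then $|\B^-|<\mu$, so we may replace $\P$ by $\B^-*\dot\P$ and take $\B^-$ to be trivial.

Suppose that $n=0$ and $\B^-$ is not trivial. Fix $k\ge2$ with $\mu^-_k>\mu_0$. Then $\B^-$ is a projection of $\X_0\times\X$, where $\X_0=\A^-_{<k}\times\T^-_{<k-1}$ has size less than $\nu^-$, and $\X=\A^-_{\ge k}\times\T^-_{\ge k-1}$. The quotient adds no $\omega$-sequences. It has size less than $\lambda$, so it adds no cofinal branch to a $\lambda$-tree. We may therefore replace $\B^-$ by $\X$, and $\P$ by $\X_0*\dot\P$. Note that $\X$ is $<\mu^-_k$-closed, and that for each $l\ge k$ it is the product of a $\mu^-_l$-cc poset and a $<\mu^-_l$-closed poset.

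So we work in $W=V[B\times C\times X]$, where either $\X$ is trivial, or $n=0$ and $\X$ is as just described. Apply Lemma \ref{embedding} with $\D$ trivial, and let $W_0=U_0[X]$. The embedding lifts to $W$ because $|\X|<\lambda$.

\begin{claim}\label{bookkeeping}
Let $H$ be generic over $W$ for $\A^\hi\times\Q\times\Q$.
\begin{enumerate}
\item In $W$, $\mu$ and $\lambda$ are regular and $\A^\hi\times\A^\hi$ is $\lambda$-cc.
\item $H$ adds no $<\mu$-sequences to $W$ or to $W_0$.
\item $\A^\lo\times\A^\lo$ is $\mu$-cc in $W[H]$. If $n\ge3$, then $\C$ is $\mu$-cc in $W_0[H]$.
\item $\Q$ is $\mu_n$-closed in $W_0[A^\hi]$.
\end{enumerate}
\end{claim}

\begin{proof}
We apply Lemma \ref{split} over $V'$. The model $W$ splits at $\lambda$, which is weakly compact in $V'$. This gives the assertions about $\lambda$.

If $\X$ is trivial, then $W$ and $W_0$ split at $\chi=\mu$. Otherwise they split at $\chi=\mu^-_l$ for every $l\ge k$. As $\A^\hi$ and $\Q$ are $<\mu$-closed in intermediate models, adding $H$ preserves these splittings and their low parts. This gives (2) and the regularity of $\mu$. It also gives (3) whenever $\chi$ is weakly compact in $V'$. In the remaining case $n=0$, $\X$ is trivial and the low part is $\A_0$, so Lemma \ref{embedding}(4) applies.

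If $\X$ is trivial, then (4) follows from (2). Otherwise $U_0$ splits at $\mu^-_k$, so $\X\times\A^\hi$ adds no $\mu_0$-sequences to $U_0$, and again (4) follows.
\end{proof}

As $\P$ is $\mu$-cc, $\lambda=\mu^+$ in $W[G]$. Let $\dot\tree$ name a tree on $\lambda\times\mu$. Since the hypothesis on $\P$ passes to cones, it suffices to find one condition forcing a cofinal branch. We may assume that the stems form a bounded subset of $\mu$.

\emph{Finding a branch.} Let $W_1=W[A^\hi\times Q]$, where $\cf(\lambda)\ge\mu$. Let $j$ be the embedding with domain $W$ defined in $W_1[A^\lo]$, and let $v=(\lambda,0)$. For each stem $s$ put
\[
b_s=\{u\in\lambda\times\mu:\text{some condition in $j(\P)$ with stem $s$ forces that $u$ is below $v$}\}.
\]
This is a $<_s$-branch. If it is cofinal, then its proper initial segments lie in $W$, so $b_s\in W_1$ by Fact \ref{facts}(\ref{approx}). As $\A^\lo$ is $\mu$-cc, all the cofinal $b_s$ belong to a family $\mathcal J\in W_1$ of fewer than $\mu$ sets of nodes. Choose $\eta<\lambda$ such that the bounded $b_s$ lie below level $\eta$, and distinct members of $\mathcal J$ differ below level $\eta$.

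Choose $r\in j(\P)$ and a node $u_*$ of level $\eta$ such that $r$ forces that $u_*$ is below $v$. In $W_1$, let $K_s$ be the unique $<_s$-branch in $\mathcal J$ containing $u_*$, or $\emptyset$ if there is none.

Given $\alpha<\lambda$, choose $r'\le r$ and a node $u$ of level $\alpha$ such that $r'$ forces that $u$ is below $v$. If $s$ is the stem of an extension of $r'$, then $u_*,u\in b_s$. So $b_s$ is cofinal and $u\in b_s=K_s$. The set $S_u=\{s:u\in K_s\}$ lies in $W$ by Claim \ref{bookkeeping}(2), and is fixed by $j$. We have just seen that all extensions of $r'$ have stems in $j(S_u)$. By elementarity there is $p\in\P$ all of whose extensions have stems in $S_u$.

Lemma \ref{criterion} now gives a filter $G$, generic over $W_1$, such that $\tree$ has a cofinal branch $b\in W_1[G]$.

\emph{Pulling it back.} Apply Lemma \ref{silver} in $W_0[A^\hi]$ with $\sigma=\mu_n$, taking $\E=\P$ if $n\le2$ and $\E=\C*\dot\P$ if $n\ge3$. The hypotheses hold by Claim \ref{bookkeeping}, so $b\in W[G][A^\hi]$. Finally, $\A^\hi\times\A^\hi\times\P$ is $\lambda$-cc in $W$, because among $\lambda$ conditions there are $\lambda$ whose $\P$-coordinates have the same stem. Thus $\A^\hi\times\A^\hi$ is $\lambda$-cc in $W[G]$, and $b\in W[G]$ by Fact \ref{facts}(\ref{approx}).
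\end{proof}

\subsection{Selecting $\rho$}

In this subsection $\theta<\mu_2<\mu_3<\cdots$ are indestructibly supercompact, $\nu=\sup_n\mu_n$ and $\mu=\nu^+$.

\begin{definition}
A \emph{$\vec\mu$-product} is a full support product $\R=\prod_{2\le n\le\omega}\R_n$. Here $\R_\omega$ is $<\nu$-directed closed, and for $n<\omega$, $\R_n$ is a $<\mu_n$-support product of any number of $<\mu_n$-directed closed posets, each of size less than $\mu_{n+1}$.
\end{definition}

A cone in a $\vec\mu$-product is a $\vec\mu$-product, and so is a full support product of $\theta$ many $\vec\mu$-products. The extension by a $\vec\mu$-product splits at every $\mu_n$.

\begin{lemma}\label{productample}
If $\R$ is a $\vec\mu$-product and $\gamma$ is any ordinal, then $\mu$ is ample after forcing with $\Add(\omega_1,\gamma)\times\R$.
\end{lemma}

\begin{proof}
Write $\mu_1=\omega_1$ and $\R_1=\Add(\omega_1,\gamma)$. Fix $n\ge2$. In $V'=V[R_{\ge n+2}]$, let $j$ witness that $\mu_{n+2}$ is $\mu$-supercompact. For $k\le n+1$ we may assume that $j$ fixes each factor of $\R_k$. Then $j$ identifies $\R_k$ with a subproduct of $j(\R_k)$, say $j(\R_k)\cong\R_k\times\R'_k$. Here $\R'_k$ is a $<\mu_k$-support product of $<\mu_k$-closed posets, which have size less than $\mu_{k+1}$ if $k\le n$. Forcing with $\prod_{k\le n+1}\R'_k$ lifts $j$.

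To add $\mu_n$ such liftings, force for each $k$ with the $<\mu_k$-support product of $\mu_n$ copies of $\R'_k$. The resulting model splits over $V'$ at $\mu_n$ and at $\mu_{n+1}$, as required.
\end{proof}

\begin{definition}
Let $\rho$ be a cardinal with $2^\omega\le\rho<\theta$. A \emph{test forcing for $\rho$} is a product $\Add(\omega_1,\gamma)\times\E\times\R$, where $\gamma<\nu$, $\E$ is $\rho$-closed of size less than $\nu$, and $\R$ is a $\vec\mu$-product. We call $\rho$ \emph{good for $\vec\mu$} if $\Coll(\omega,\rho)\times\X$ forces the tree property at $\mu$ for every test forcing $\X$.
\end{definition}

The extension by a test forcing splits at $\rho^+$ with low part $\Add(\omega_1,\gamma)$. It also splits at all large $\mu_n$, so $\mu$ remains $\nu^+$.

\begin{lemma}\label{good}
Some $\rho$ is good for $\vec\mu$.
\end{lemma}

\begin{proof}
Suppose not. Passing to cones, choose for each $\rho$ a test forcing $\Add(\omega_1,\gamma_\rho)\times\E_\rho\times\R^\rho$ and a name $\dot\tree_\rho$, which is forced by the product with $\Coll(\omega,\rho)$ to be a tree on $\mu\times\nu$ with no cofinal branch. Put
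\[
\S_\rho=\Coll(\omega,\rho)\times\Add(\omega_1,\gamma_\rho)\times\E_\rho,\qquad\R=\prod_\rho\R^\rho.
\]
Work in $V[R]$, regarding $\dot\tree_\rho$ as an $\S_\rho$-name. Let $j$ witness that $\theta$ is $\mu$-supercompact. Then $\nu$ is among the indices of $j(\S)$, and $j(\S)_\nu=\Coll(\omega,\nu)\times\A^*\times\E^*$. Here $\A^*$ adds Cohen subsets of $\omega_1$, and $\E^*$ is $<\mu$-closed.

For $\alpha<\mu$ choose $(c_\alpha,a_\alpha,e_\alpha)\in j(\S)_\nu$ and $\xi_\alpha<j(\nu)$, with the $e_\alpha$ decreasing, such that this condition forces that $(j(\alpha),\xi_\alpha)$ is below $(\sup j[\mu],0)$ in $j(\dot\tree)_\nu$. There are $c$ and $n$ such that $|j(\S)_\nu|<j(\mu_n)$ and the set $I_0=\{\alpha:c_\alpha=c,\ \xi_\alpha<j(\mu_n)\}$ is unbounded. As $\A^*$ is $\mu$-cc, there is a generic $A^*$ over $V[R]$ for which $I=\{\alpha\in I_0:a_\alpha\in A^*\}$ is unbounded.

For $\alpha<\beta$ in $I$, the condition $(c,a_\alpha\cup a_\beta,e_\beta)$ forces that $(j(\alpha),\xi_\alpha)$ is below $(j(\beta),\xi_\beta)$. By elementarity there are $\rho$ with $|\S_\rho|<\mu_n$, a condition $s\in\S_\rho$, and $\xi,\zeta<\mu_n$, such that $(\alpha,\xi)<_s(\beta,\zeta)$ for $\dot\tree_\rho$. There are at most $\mu_n$ such pairs $(\rho,s)$. By Lemmas \ref{productample} and \ref{narrow}(1), one of these orders $<_s$ has a cofinal chain in $V[R][A^*]$. The proper initial segments of its downward closure in $\mu\times\nu$ lie in $V[R]$, so this closure lies in $V[R]$ by Fact \ref{facts}(\ref{approx}).

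Thus $\tree_\rho$ has a cofinal branch in $V[R][h\times A\times E]$, where $h\times A\times E$ is $\S_\rho$-generic and contains $s$. Over $V[R^\rho][A\times E]$, the product of the other factors of $\R$ is $\omega$-closed, adds no $\rho$-sequences and keeps $\mu$ regular. By Lemma \ref{pullback} with $\P=\Coll(\omega,\rho)$, the branch lies in $V[R^\rho][h\times A\times E]$. This is a contradiction.
\end{proof}

\section{Initial hypotheses}\label{sec:prep}

From now on we assume the hypothesis of Theorem \ref{main}. By the theorems of Laver and of Levy and Solovay, we may also assume that $\theta$ is indestructible.

\subsection{Preparing $V$}

Reflecting through $j_0$, we see that the supercompact cardinals are unbounded in $\kappa$. For $\tau<\kappa$, let $\delta(\tau)<\kappa$ be the supremum of the first $\theta^+$ supercompact cardinals above $\tau$. A \emph{stage} is an inaccessible $\tau>\theta$ closed under this function. Let $\FL_\kappa$ be the Easton support iteration which does the following at each stage $\tau<\kappa$.
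\begin{enumerate}
\item Make these $\theta^+$ cardinals indestructible, by a full support iteration of Laver preparations, each directed closed beyond $\tau$ and the cardinals already treated. Call the resulting model $V^\tau$. It is a $<\theta$-directed closed extension of $V$, so $\theta$ is still indestructible there.

\item In $V^\tau$, divide these cardinals into $\theta^+$ consecutive $\omega$-sequences. By Lemma \ref{good}, there are $\rho(\tau)<\theta$ and three of these sequences for which $\rho(\tau)$ is good. List them in increasing order as $\langle\mu^i_n(\tau):2\le n<\omega\rangle$ for $i=0,1,2$, and let their suprema be $\nu^i(\tau)$.

\item For $i=1,2$, let $\B^i(\tau)$ be the block in $V^\tau$ on the $i$th sequence, with
\[
\mu^i_0(\tau)=\mu^{i-1}_3(\tau),\qquad\mu^i_1(\tau)=\nu^{i-1}(\tau)^+,\qquad\bar V=V^\tau.
\]
Force with $\B^1(\tau)\times\B^2(\tau)$.
\end{enumerate}
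The forcing at stage $\tau$ is $<\tau$-directed closed and has size at most $2^{\delta(\tau)}=\delta(\tau)^+$. The sequence with index $0$ is left for the Prikry forcing. Put $\sigma(\tau)=\mu^2_3(\tau)$.

\subsection{Lifting $j_0$}

In $M$, $\kappa$ is a stage of $j_0(\FL_\kappa)$ and $\delta(\kappa)=\delta$. Let $\FL$ be this iteration up to and including stage $\kappa$, and let $W=V[L]$. We omit the argument $\kappa$ from the objects chosen at that stage, writing $\rho$, $\mu^i_n$, $\nu^i$ and $\B^i$. We write $M^\kappa$ for the model reached after step (1) at stage $\kappa$, so that $M[L]=M^\kappa[B^1\times B^2]$.

Since $|\FL|\le\delta^+$, the model $M[L]$ is closed under $\delta^+$-sequences in $W$. The rest of $j_0(\FL)$ is $\delta^+$-closed in $M[L]$, and hence in $W$. It contains a master condition for stage $\kappa$, because that stage is $<\kappa$-directed closed and has size at most $\delta^+$. Forcing below the master condition, we lift $j_0$ to
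\[
j:W\to M^*.
\]
This embedding is defined in a $\delta^+$-closed extension of $W$, in which $M^*$ is closed under $\delta^+$-sequences. That extension, $W$, $M[L]$ and $M^*$ all have the same sets of rank less than $\delta$. So objects of rank less than $\delta$ defined from $j$ lie in $W$, and in particular $\kappa$ is measurable in $W$.

Let $\Pi$ be the set of stages $\tau<\kappa$ with $\rho(\tau)=\rho$. Then $\kappa\in j(\Pi)$.

\section{The interleaved forcing posets}\label{sec:inter}

For $\tau<\tau^*$ in $\Pi$, let $\Q(\tau,\tau^*)$ be the block in $V^{\tau^*}$ on the sequence $\langle\mu^0_n(\tau^*):n\ge2\rangle$, with
\[
\mu_0=\sigma(\tau),\qquad\mu_1=\nu^2(\tau)^+,\qquad\bar V=V^\tau.
\]
For the first Prikry point, let $\Q(0,\tau^*)$ be the product of $\Coll(\omega,\rho)$ with the block in $V^{\tau^*}$ on the same sequence, now with $\mu_0=\omega_1$, $\mu_1=\rho^+$ and $\bar V=V^{\tau^*}$. The latter is a legitimate block because $2^\omega\le\rho$. All these posets have size $\nu^0(\tau^*)^+$.

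\begin{lemma}\label{distributive}
For $\tau<\tau^*$ in $\Pi$, $\Q(\tau,\tau^*)$ is a legitimate block, and it is $<\sigma(\tau)$-distributive in $W$.
\end{lemma}

\begin{proof}
The model $V^\tau[B^1(\tau)\times B^2(\tau)]$ splits over $V^\tau$ at $\mu^2_n(\tau)$ for every $n\ge2$. So do $V^{\tau^*}$ and $W$, since the rest of $\FL$ is closed. Hence $\mu_0$ and $\mu_1$ are regular in $V^{\tau^*}$, and $\A_0$ is $\mu^2_4(\tau)$-cc there. It is $\omega$-closed because $\FL$ adds no $\omega$-sequences.

The block is a projection of $\A_0\times(\A_{\ge1}\times\T)$. The first factor is $<\sigma(\tau)$-closed in $V^\tau$, and the second in $V^{\tau^*}$. By Lemma \ref{split}(3) the block adds no $<\sigma(\tau)$-sequences to $W$. It is separative, so intersections of fewer than $\sigma(\tau)$ dense open sets are dense.
\end{proof}

Let $\lambda_m=\mu^1_{m+2}$ for $m<\omega$. For $\tau\in\Pi\cup\{0\}$ let $\Q_\tau=j(\Q)(\tau,\kappa)$. This poset lies in $W$ and has size $(\nu^0)^+$, so we identify its conditions with ordinals below $\lambda_0$. For $\tau\in\Pi$ it is $<\sigma(\tau)$-distributive in $M^*$ by elementarity, and hence in $W$. By elementarity again,
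\[
\Q_\infty=j(\langle\Q_\tau:\tau\in\Pi\rangle)_\kappa
\]
is $<\mu^2_3$-distributive in $M^*$.

In $W$ we have $\lambda_m^{<\kappa}=\lambda_m$, and also
\[
2^{\lambda_m}\le\mu^2_2<\mu^2_3 .
\]
Indeed, $M[L]$ splits over $M^\kappa$ at $\lambda_{m+2}$, with a low part consisting of $\A^2_0$ and a piece of $\B^1$. This low part has size $\mu^2_2$, which is inaccessible in $M^\kappa$. The displayed inequality is the reason for the third block.

\section{Prikry forcing}\label{sec:prikry}

\subsection{Defining the forcing}

Work in $W$. Let $P_m$ be the set of $x\subseteq\lambda_m$ such that $|x|<\kappa$, $\kappa_x=x\cap\kappa$ is in $\Pi$, and
\[
\Q_\tau\cap x\cong\Q(\tau,\kappa_x)\quad\text{for all }\tau\in(\Pi\cap\kappa_x)\cup\{0\}.
\]
Then $x^*_m=j[\lambda_m]$ belongs to $j(P_m)$, because $j(\Q_\tau)\cap x^*_m=j[\Q_\tau]\cong j(\Q)(\tau,\kappa)$. Write $x\prec y$ if $x\subseteq y$ and $|x|<\kappa_y$.

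A \emph{stem of length $n$} is a sequence
\[
t=\langle q_0,x_0,q_1,x_1,\dots,x_{n-1},q_n\rangle
\]
such that $x_i\in P_i$, $x_0\prec x_1\prec\cdots$, $q_i\in\Q_{\tau_{i-1}}$ for $i\le n$, and $q_i\in x_i$ for $i<n$. Here $\tau_i=\kappa_{x_i}$ and $\tau_{-1}=0$. Write $t\prec x$ if $q_n\in x$ and either $n=0$ or $x_{n-1}\prec x$. There are at most $\lambda_n$ stems of length $n$.

Let $\Omega_m=\{(x,q):x\in P_m,\ q\in\Q_{\kappa_x}\}$, a set of size $\lambda_m$. Call $F\subseteq\Omega_m$ \emph{open} if it is closed under strengthening $q$. For open $F$ let
\[
F^\perp=\{(x,q)\in\Omega_m:\text{there is no }q'\le q\text{ with }(x,q')\in F\}.
\]
For each open $F$, the set $\{q:(x^*_m,q)\in j(F\cup F^\perp)\}$ is dense open in $\Q_\infty$. As $m$ and $F$ vary there are at most $\mu^2_2$ of these sets, and the family lies in $M^*$. So some $q^*\in\Q_\infty$ belongs to them all. Define
\[
\mathcal F_m=\{F\subseteq\Omega_m:F\text{ is open and }(x^*_m,q^*)\in j(F)\}.
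\]
The sequence $\langle\mathcal F_m\rangle$ lies in $W$.

\begin{lemma}\label{filters}\leavevmode
\begin{enumerate}
\item $\mathcal F_m$ consists of nonempty sets and is closed under intersections of fewer than $\kappa$ sets. It contains $\{(x,q):\gamma\in x\}$ for each $\gamma<\lambda_m$, and $\{(x,q):t\prec x\}$ for each stem $t$ of length at most $m$.
\item If $F\subseteq\Omega_m$ is open, then $F\in\mathcal F_m$ or $F^\perp\in\mathcal F_m$.
\item Suppose that $F^t\in\mathcal F_m$ for each $t$ in some set of stems of length at most $m$. Then $\mathcal F_m$ contains the diagonal intersection
\[
\{(x,q):(x,q)\in F^t\text{ for all }t\prec x\text{ in this set}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is the choice of $q^*$. The others hold because, among the stems of $M^*$ of length at most $m$, those with $t'\prec x^*_m$ are exactly the images $j(t)$.
\end{proof}

A condition in $\P$ is a pair $p=(t,\langle F_m:m\ge n\rangle)$, where $t$ is a stem of length $n$ and $F_m\in\mathcal F_m$. We call $n$ the \emph{length} of $p$. With the obvious notation, $p'\le p$ if:
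\begin{itemize}
\item $n'\ge n$, $x'_i=x_i$ for $i<n$, and $q'_i\le q_i$ for $i\le n$;
\item $(x'_i,q'_{i+1})\in F_i$ for $n\le i<n'$;
\item $F'_m\subseteq F_m$ for $m\ge n'$.
\end{itemize}
The extension is \emph{direct} if $n'=n$. The order is transitive because the sets $F_m$ are open.

Fewer than $\kappa$ conditions with the same stem have a lower bound with that stem, so $\P$ has $\nu^1$ stems. Two compatible conditions of length $n$ have a common extension of length $n$: truncate the stem of any common extension, and intersect the sets $F_m$.

A generic $G$ gives sequences $\langle x_m\rangle$ and $\langle\tau_m\rangle$. By density $\bigcup_mx_m=\nu^1$ and $\sup_m\tau_m=\kappa$. The first $n$ entries $q_i$ give a $W$-generic filter $E_n$ on
\[
\E_n=\prod_{i<n}(\Q_{\tau_{i-1}}\cap x_i)\cong\prod_{i<n}\Q(\tau_{i-1},\tau_i).
\]

\subsection{The Prikry lemma}

\begin{lemma}\label{prikry}
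For every $p\in\P$ and every sentence $\varphi$ of the forcing language, some direct extension of $p$ decides $\varphi$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of stems of conditions forcing $\varphi$, and fix a witnessing condition for each. The set $\mathcal D$ is closed under strengthening the entries $q_i$. For a stem $t$ of length $n$, define the open set
\[
H_t=\{(x,q)\in\Omega_n:t\prec x\text{ and }t^\frown\langle x,q\rangle\in\mathcal D\}.
\]

We claim that if $H_t\in\mathcal F_n$, then $t\in\mathcal D$. Let $F_n=H_t$. For $m>n$ let $F_m$ be the diagonal intersection of the $m$th sets in the witnesses for stems of length $n+1$. Consider an extension of $(t,\langle F_m\rangle)$ of length greater than $n$, and let $t'$ be its stem truncated to length $n+1$. Then $t'\in\mathcal D$, and $t'\prec x$ for each later point $x$ of the stem. So the extension is compatible with the witness for $t'$. It follows that $(t,\langle F_m\rangle)$ forces $\varphi$, which proves the claim.

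Thus $H_t^\perp\in\mathcal F_n$ for every $t\notin\mathcal D$ of length $n$. Obtain $p^*\le p$ by intersecting each set of $p$ with the diagonal intersection of these $H_t^\perp$. If no extension of $p^*$ forces $\varphi$, then $p^*$ forces $\neg\varphi$. Otherwise take an extension of least length which forces $\varphi$, and suppose that it is not direct. Write its stem as $t^\frown\langle x,q\rangle$. Then $t\prec x$ and $(x,q)\in H_t$, so $t\in\mathcal D$ by the choice of $p^*$. Hence an extension of $p^*$ with stem $t$ forces $\varphi$, contradicting minimality.
\end{proof}

\begin{corollary}\label{bounded}
For $n\ge1$, every bounded subset of $\sigma(\tau_{n-1})$ in $W[G]$ lies in $W[E_n]$. Consequently $\kappa$ is strong limit in $W[G]$.
\end{corollary}

\begin{proof}
Let $p$ have length $n$, let $\tau=\tau_{n-1}$, and let $\dot X$ name a subset of some $\gamma<\sigma(\tau)$. Write $(e,q)$ for the stem with the same points as $p$, with entries $e\in\E_n$ and $q\in\Q_\tau$. For $\xi<\gamma$ and $e\in\E_n$, consider the set of $q$ such that either some condition with stem $(e,q)$ decides ``$\xi\in\dot X$'', or no $q'\le q$ has this property. These sets are dense open, and there are fewer than $\sigma(\tau)$ of them. So some $q\le q_n$ lies in them all.

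Let $p'\le p$ be obtained by replacing $q_n$ with $q$, and intersecting the sets of $p$ with those of one witness for each $(\xi,e)$ that has one. By Lemma \ref{prikry}, for each $\xi$ there are densely many $e$ below the entries of $p$ for which the first alternative holds. Strengthening the entries of $p'$ to such an $e$ decides ``$\xi\in\dot X$''. So $p'$ forces $\dot X\in W[E_n]$.

This covers conditions of length exactly $n$. For a condition of length $n'>n$ argue in the same way, with $(q_n,\dots,q_{n'})$ in place of $q$. The product of the corresponding posets is still $<\sigma(\tau)$-distributive in $W$, since the proof of Lemma \ref{distributive} applies to all its factors together. The last assertion holds because $|\E_n|<\kappa$ and $\kappa$ is inaccessible in $W$.
\end{proof}

\section{The tree property below $\aleph_{\omega^2}$ in the final model}\label{sec:below}

Our final model is $W[G]$. Fix $k$, and let $\tau=\tau_k$ and $\tau^*=\tau_{k+1}$. By Corollary \ref{bounded}, all subsets of $\tau^*$ lie in $W[E_{k+2}]$. Write this model as $W^-[h]$, where $h$ is the generic for $\Coll(\omega,\rho)$ and $W^-$ is the extension of $W$ by the interleaved blocks.

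In this section $\B^0$ is the block in $\Q(\tau_{k-1},\tau)$, $\B^1$ and $\B^2$ are the blocks forced at stage $\tau$, and $\B^3=\Q(\tau,\tau^*)$. We give their parameters and factors the same superscripts. For $i<3$, the block $\B^i$ is defined in $V^\tau$, we have $\mu^{i+1}_1=(\nu^i)^+$, and $\A^{i+1}_0$ is a Cohen poset of $V^\tau$ adding subsets of $\mu^i_3$. The interleaved blocks before $\B^0$ lie in $V^\tau$ and have size less than $\mu^0_1$.

\begin{lemma}\label{product}
There is an $\omega$-closed extension $W^+$ of $W^-$ which is generic over $V^\tau$ for the product of the following posets:
\begin{itemize}
\item the posets $\A\times\T$ belonging to $\B^0,\B^1,\B^2$ and to the earlier interleaved blocks;
\item $\A^3_0$;
\item a poset $\D$ which is $<\nu^2$-directed closed in $V^\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
First force with the quotient that replaces $B^3$ by $A^3\times T^3$. The rest of $\FL$ after stage $\tau$, together with $\A^3_{\ge1}\times\T^3$, is $<\nu^2$-directed closed in $V^\tau[B^1\times B^2]$. Replace it by its term forcing $\D$ over $V^\tau$. Finally replace each remaining block by its $\A\times\T$. By Lemmas \ref{termquotient} and \ref{block}(4), each quotient is $\omega$-closed in the model where it is defined. It remains so when we use it, since none of these forcings adds $\omega$-sequences.
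\end{proof}

\subsection{Double successors}

Fix $i<3$ and $n<\omega$. Let $U$ be the extension of $V^\tau$ by $h$, the earlier interleaved blocks, $B^0\times\dots\times B^i$ and $A^{i+1}_0$. As in Lemma \ref{product}, $W^-[h]$ is contained in an extension of $U$ by a poset which is $<\nu^i$-closed in $V^\tau$. Since $U$ splits at $\mu^i_{n+3}$, all subsets of $\mu^i_{n+2}$ in the final model lie in $U$.

Apply Theorem \ref{double} over $V^\tau$ to $\B^i$, with $\C=\A^{i+1}_0$, and with $\B^-=\B^{i-1}$ if $i>0$. The product of the remaining factors of $U$ has size less than $\mu^i_1$, and plays the role of $\P$. We conclude that $\mu^i_{n+1}$ and $\mu^i_{n+2}$ are successive cardinals in $U$, and that $\mu^i_{n+2}$ has the tree property there. The same is therefore true in $W[G]$.

Letting $k$ vary, we see that the uncountable cardinals below $\kappa$ in $W[G]$ are exactly the $\mu^i_n$ with $n\ge1$ and the $\nu^i$, for $i<3$ and $k<\omega$. The least is $\rho^+$. Hence $\kappa=\aleph_{\omega^2}$.

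\subsection{Successors of singulars}

Fix $i<3$. The product in Lemma \ref{product} is a test forcing for $\rho$ and $\vec\mu^{\,i}$ in $V^\tau$, as we see by sorting its factors.
\begin{itemize}
\item The factor $\A_0$ of the very first block has the form $\Add(\omega_1,\gamma)$ with $\gamma<\nu^i$.
\item Setting that factor aside, take all factors of the blocks before $\B^i$, together with $\A^i_0$, $\A^i_1$ and $\T^i_0$. Their product has size less than $\nu^i$. It is $\rho$-closed in $V^\tau$, because $\FL$ adds no $\rho$-sequences.
\item The rest is a $\vec\mu^{\,i}$-product. For $2\le n<\omega$, $\R_n$ is $\A^i_n\times\T^i_{n-1}$, with the extra factor $\A^{i+1}_0$ when $n=3$. Everything else is $<\nu^i$-directed closed, and forms $\R_\omega$.
\end{itemize}
Since $\rho=\rho(\tau)$ is good for $\vec\mu^{\,i}$, the tree property holds at $(\nu^i)^+$ in $W^+[h]$.

The extension from $W^-$ to $W^+$ is $\omega$-closed and keeps $(\nu^i)^+$ regular. It adds no $\rho$-sequences, because those of $W^+$ lie in the extension of $V^\tau$ by $\Add(\omega_1,\gamma)$, whose generic is in $W^-$. By Lemma \ref{pullback} with $\P=\Coll(\omega,\rho)$, the tree property holds at $(\nu^i)^+$ in $W^-[h]$, and so in $W[G]$.

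\section{The tree property above $\aleph_{\omega^2}$ in the final model}\label{sec:above}

We return to the objects chosen at stage $\kappa$. Let $\nu=\nu^1$ and $\mu=\mu^2_1=\nu^+$. The poset $\P$ is $\mu$-cc and collapses $\nu$ to $\kappa$, so $\mu^2_n=\aleph_{\omega^2+n}$ in $W[G]$ for $n\ge1$. This poset, and the relevant names for trees and branches, have rank less than $\delta$. So we may argue in either $W$ or $M[L]=M^\kappa[B^1\times B^2]$.

\subsection{The tree property at $\aleph_{\omega^2+1}$}

Let $\dot\tree$ name a tree on $\mu\times\kappa$, and fix $p_0\in\P$. We work below $p_0$, and find a condition forcing a cofinal branch. The first step follows \cite{NeemanSCH}.

\begin{lemma}\label{steponeprikry}
There are $n<\omega$ and an unbounded $I\subseteq\mu$ such that for all $\alpha<\beta$ in $I$, some $p\le p_0$ of length $n$ forces a node of level $\alpha$ to be below a node of level $\beta$.
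\end{lemma}

\begin{proof}
Let $p_0$ have length $m$. Extend $j(p_0)$ by the pair $(x^*_m,q^*)$, and let $G^*$ be $j(\P)$-generic over $M^*$ below this extension. Then $\kappa$ is the Prikry point with index $m$. Since $\mu<\sigma(\kappa)$, Corollary \ref{bounded} shows that all subsets of $\mu$ in $M^*[G^*]$ lie in an extension of $M^*$ by a poset of size $(\nu^0)^+<\mu$.

In $M^*[G^*]$, choose for each $\alpha<\mu$ a condition $r_\alpha\in G^*$ below $j(p_0)$ which decides the predecessor of $(\sup j[\mu],0)$ on level $j(\alpha)$. The function giving the length of $r_\alpha$ lies in the small extension. So it has a constant value $n$ on an unbounded set $I\in M^*$, and $I\in W$. For $\alpha<\beta$ in $I$, the conditions $r_\alpha$ and $r_\beta$ have a common extension of length $n$. It forces a node of level $j(\alpha)$ to be below a node of level $j(\beta)$. Now apply elementarity.
\end{proof}

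Force over $M[L]$ with $\T^2/B^2$, to obtain
\[
W'=M^\kappa[B^1\times A^2_0\times(A^2_{\ge1}\times T^2)].
\]
This forcing is $\omega$-closed. It adds no $\nu$-sequences, because $W'$ splits over $M^\kappa$ at each $\lambda_m$ with a low part whose generic lies in $M^\kappa[B^1\times A^2_0]$. By Corollary \ref{blockample}, applied to $\B^1$ with $\C=\A^2_0$ and $\D=\A^2_{\ge1}\times\T^2$, the cardinal $\mu$ is ample in $W'$. Work in $W'$.

Apply Lemma \ref{narrow}(1) to the orders $<_s$ on $I\times\kappa$, for stems $s$ of length $n$. We get a stem $t$, an unbounded $J\subseteq I$, and nodes $u_\alpha$ of level $\alpha$, such that $u_\alpha<_tu_\beta$ for $\alpha<\beta$ in $J$.

Fix $m\ge n$. For $p$ with stem $t$, let $S_m(p)$ be the set of stems of the extensions of $p$ of length $m$. These sets generate a filter $\mathcal G_m$ on the stems of length $m$. If $p$ witnesses $u_\alpha<_tu_\beta$, then $u_\alpha<_su_\beta$ for all $s\in S_m(p)$. So Lemma \ref{narrow}(2) gives $<_s$-chains $K_s$, for $s$ of length $m$, such that $\{s:u_\alpha\in K_s\}\in\mathcal G_m$ for all large $\alpha\in J$.

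Let $\alpha\in J$ be large enough for every $m$. For each $m\ge n$ choose $p_{\alpha,m}$ with stem $t$ such that $u_\alpha\in K_s$ for all $s\in S_m(p_{\alpha,m})$. Let $p_\alpha$ be a lower bound of these conditions with stem $t$. Then $u_\alpha\in K_{\stem(q)}$ for all $q\le p_\alpha$.

By Lemma \ref{criterion}, there is a filter $G$ generic over $W'$ with $p_0\in G$, such that $\tree$ has a cofinal branch in $W'[G]$. By Lemma \ref{pullback} this branch lies in $M[L][G]$, as required.

\subsection{The tree property at $\aleph_{\omega^2+n}$ for $n\ge2$}

The poset $\P$ lies in $M^\kappa[B^1\times B^2]$ and has $\nu<\mu^2_1$ stems. Apply Theorem \ref{double} over $M^\kappa$, with $\B=\B^2$, $\B^-=\B^1$ and $\C$ trivial. It shows that $\mu^2_n$ has the tree property after forcing with $\P$, for every $n\ge2$.

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983), 213--230.

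\bibitem{Adkisson} W. Adkisson, \emph{Strong tree properties along many segments of successors of singulars}, arXiv:2608.07689.

\bibitem{Handbook} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CF} J. Cummings and M. Foreman, \emph{The tree property}, Adv. Math. 133 (1998), 1--32.

\bibitem{Two} J. Cummings, Y. Hayut, M. Magidor, I. Neeman, D. Sinapova and S. Unger, \emph{The tree property at the two immediate successors of a singular cardinal}, J. Symb. Log. 86 (2021), 600--608.

\bibitem{Long} J. Cummings, Y. Hayut, M. Magidor, I. Neeman, D. Sinapova and S. Unger, \emph{The tree property on long intervals of regular cardinals}, arXiv:2505.08118.

\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. 133 (1991), 1--35.

\bibitem{GS} M. Gitik and A. Sharon, \emph{On SCH and the approachability property}, Proc. Amer. Math. Soc. 136 (2008), 311--320.

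\bibitem{GH} M. Golshani and Y. Hayut, \emph{The tree property on a countable segment of successors of singular cardinals}, Fund. Math. 240 (2018), 199--204.

\bibitem{Krueger} J. Krueger, \emph{A general Mitchell style iteration}, Math. Log. Q. 54 (2008), 641--651.

\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.

\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996), 385--404.

\bibitem{Menas} T. K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. 223 (1976), 61--91.

\bibitem{Mitchell} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972), 21--46.

\bibitem{NeemanSCH} I. Neeman, \emph{Aronszajn trees and failure of the singular cardinal hypothesis}, J. Math. Log. 9 (2009), 139--157.

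\bibitem{NeemanUpto} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symb. Log. 79 (2014), 429--459.

\bibitem{Sinapova} D. Sinapova, \emph{The tree property and the failure of the singular cardinal hypothesis at $\aleph_{\omega^2}$}, J. Symb. Log. 77 (2012), 934--946.

\bibitem{SU} D. Sinapova and S. Unger, \emph{The tree property at $\aleph_{\omega^2+1}$ and $\aleph_{\omega^2+2}$}, J. Symb. Log. 83 (2018), 669--682.

\bibitem{Solovay} R. M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 365--372.

\bibitem{Specker} E. Specker, \emph{Sur un probl\`eme de Sikorski}, Colloq. Math. 2 (1949), 9--12.

\bibitem{UngerInd} S. Unger, \emph{Fragility and indestructibility of the tree property}, Arch. Math. Logic 51 (2012), 635--645.

\bibitem{UngerSucc} S. Unger, \emph{Aronszajn trees and the successors of a singular cardinal}, Arch. Math. Logic 52 (2013), 483--496.

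\end{thebibliography}

\end{document}
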